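\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\newcommand{\ML}{\mathcal{M}_{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Maximal regularity on tent spaces\\ through level sets of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Auscher, Monniaux and Portal proved that off-diagonal estimates for a semigroup make its maximal regularity operator bounded on a range of weighted tent spaces $T^{p,2}$. We give a short proof that uses only de\,Simon's unweighted $L^2$ theorem and the Hardy--Littlewood maximal theorem. It needs less decay than the original proof, and it also covers $p=\infty$.
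\end{abstract}

\section{Introduction}

Throughout, $-L$ is the generator of a bounded analytic semigroup $(e^{-tL})_{t\ge0}$ on $L^2(\R^n)$, and $\R_+=(0,\infty)$. The maximal regularity operator sends a source term $f$ to $Lu$, where $u'+Lu=f$ and $u(0)=0$. For $f\in L^2(\R_+;D(L))$ it is the Bochner integral
$$
\ML f(t)=\int_0^t Le^{-(t-s)L}f(s)\,ds .
$$
Its basic property, a consequence of Plancherel's theorem in $t$, is due to de\,Simon \cite{desimon}.

\begin{theorem}\label{thm:desimon}
$\ML$ has a unique bounded extension to $L^2(\R_+\times\R^n)$.
\end{theorem}

We are interested in its action on weighted versions of the tent spaces of Coifman, Meyer and Stein \cite{cms}. Given an integer $m\ge1$ and $\beta\in\R$, put
$$
\A g(x)=\Bigl(\int_0^\infty\!\!\int_{B(x,t^{1/m})}|g(t,y)|^2\,t^{\beta-\frac nm}\,dy\,dt\Bigr)^{\frac12}.
$$
For $0<p<\infty$, the space $T^{p,2,m}(t^\beta dtdy)$ consists of the measurable functions $g$ for which $\|\A g\|_p$ is finite. It is the completion of $C_c(\R_+\times\R^n)$ for this (quasi-)norm. Auscher, Monniaux and Portal \cite[Theorem~3.1]{amp} showed that $\ML$ is bounded on it when
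\begin{equation}\label{eq:amp}
\beta<1,\qquad \max\Bigl(1,\frac{2n}{n+m(1-\beta)}\Bigr)<p<\infty,\qquad M>\frac{n}{m\min(p,2)},
\end{equation}
where $M$ is the order of off-diagonal decay of $(tLe^{-tL})_{t>0}$ (Definition~\ref{def:od}). They decompose $\ML f$ along dyadic time intervals and annuli. The pieces are controlled by the weighted form of Theorem~\ref{thm:desimon} from \cite{aa} and the change of aperture theorem from \cite{hnp}.

Other proofs have been found since. Auscher, Kriegler, Monniaux and Portal \cite{akmp} split the operator into a singular and a regular part, and use atomic decompositions and interpolation, including that of an analytic family of operators. This lowers the required decay to $M>\frac n{2m}$ and reaches some $p\le1$; see also \cite{ah}. Recently, Auscher, Hou, Lorist and Ros\'en \cite{ahlr} treated a much wider class of operators. They dominate bilinear forms by Hardy-type model operators built on Whitney regions and Carleson boxes, and then estimate these models on tent spaces. Their method needs no atoms, and gives results for every positive order of decay.

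The aim of this note is a simpler proof, and it is only for the proof that we claim novelty. We show that $\ML$ is bounded on $L^2$ for every weight on the half-space that satisfies a one-sided growth condition. To do so we cut input and output along the level sets of the weight. Theorem~\ref{thm:desimon} handles all pairs of levels except those where the output level is much the higher one, and a single kernel estimate handles those. A weight built from a maximal function then turns this $L^2$ inequality into the tent space inequality, by H\"older's inequality. There is no change of aperture, atomic decomposition, interpolation or Whitney decomposition. The singular and regular parts of $\ML$ are estimated together, and the factor $t^\beta$ is part of the weight.

Several of the devices are borrowed. Cutting along dyadic level sets is classical for singular integrals with power weights \cite{sw}. Duality against a maximal function for $p>2$ comes from the theory of the $g_\lambda^*$ function \cite[Chapter~IV]{stein}, and negative powers of a maximal function for $p<2$ come from extrapolation theory \cite{gc}. Describing tent spaces by weighted $L^2$ norms is in the spirit of the factorization theorem of \cite{cv}. The closest precedent for our second step is the work of Martell and Portal \cite{mp}, who combine the identity \eqref{eq:tonelli} below with extrapolation to treat operators acting at each fixed time.

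Section~\ref{sec:tools} contains the weighted $L^2$ inequality, and Section~\ref{sec:results} the tent space estimates.

\section{Tools}\label{sec:tools}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$ and $\|\cdot\|$ for that of $L^2(\R_+\times\R^n)$. The mean of $h$ on a ball $B$ is $\av{h}_B$, and $G(t)=\{y:(t,y)\in G\}$ is the section of a set $G\subset\R_+\times\R^n$.

\begin{definition}\label{def:od}
The family $(tLe^{-tL})_{t>0}$ satisfies off-diagonal estimates of order $M>0$, with homogeneity $m$, if
\begin{equation}\label{eq:od}
\|1_E\,tLe^{-tL}1_Fh\|_2\lesssim\Bigl(1+\frac{\operatorname{dist}(E,F)^m}{t}\Bigr)^{-M}\|1_Fh\|_2
\end{equation}
uniformly in $t>0$, $h\in L^2(\R^n)$ and Borel sets $E,F\subset\R^n$.
\end{definition}

We assume \eqref{eq:od} in this section. We shall need the integral formula for $\ML f$ when $f$ is only in $L^2(\R_+\times\R^n)$, in the following form: for every Borel set $G$ and almost every $t$,
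\begin{equation}\label{eq:kernel}
\|1_{G(t)}\ML f(t)\|_2\le\int_0^t\|1_{G(t)}Le^{-(t-s)L}f(s)\|_2\,ds .
\end{equation}
To see this, note that $\int_0^{t-\varepsilon}Le^{-(t-s)L}f(s)\,ds=e^{-\varepsilon L}(\ML f)(t-\varepsilon)$ for almost every $t>\varepsilon$. This is clear for $f\in L^2(\R_+;D(L))$, and follows for all $f$ by density. As $\varepsilon\to0$, the right side (extended by $0$ to $t\le\varepsilon$) tends to $\ML f$ in $L^2(\R_+\times\R^n)$. Along a subsequence it converges in $L^2(\R^n)$ for almost every $t$, which gives \eqref{eq:kernel}.

\begin{theorem}\label{thm:weight}
Let $a<\frac12$ and $0\le b<M$. Let $\omega:\R_+\times\R^n\to(0,\infty)$ be a Borel function such that
\begin{equation}\label{eq:growth}
\frac{\omega(t,y)}{\omega(s,z)}\le C_0\Bigl(\frac ts\Bigr)^{a}\Bigl(1+\frac{|y-z|^m}{t}\Bigr)^{b}
\qquad\text{for }0<s<t,\ y,z\in\R^n .
\end{equation}
Then $\|\omega\ML f\|\lesssim\|\omega f\|$ for all $f\in L^2(\R_+\times\R^n)$. The constant depends on $\omega$ only through $a$, $b$ and $C_0$.
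\end{theorem}

\begin{proof}
We may assume $a\ge0$. Fix $\theta>1$ with $a\theta<\frac12$ and $b\theta\le M$. For $k\in\Z$, let $G_k=\{2^k\le\omega<2^{k+1}\}$ and $f_k=1_{G_k}f$. We claim that
\begin{equation}\label{eq:claim}
\|1_{G_{k+j}}\ML f_k\|\lesssim\min(1,2^{-\theta j})\,\|f_k\|\qquad(j,k\in\Z).
\end{equation}
Granting this, we have
$$
2^k\|1_{G_k}\ML f\|\lesssim\sum_{j\in\Z}2^j\min(1,2^{-\theta j})\;2^{k-j}\|f_{k-j}\| .
$$
The sequence $2^j\min(1,2^{-\theta j})$ is summable because $\theta>1$. Taking $\ell^2$ norms in $k$ therefore proves the theorem.

If $2^{j-1}\le2^{a+b}C_0$, then \eqref{eq:claim} follows from Theorem~\ref{thm:desimon}. Suppose that $2^{j-1}>2^{a+b}C_0$. Let $0<s<t$ be such that $E=G_{k+j}(t)$ and $F=G_k(s)$ are nonempty, and put $d=\operatorname{dist}(E,F)$. Taking the infimum over $y\in E$ and $z\in F$ in \eqref{eq:growth} gives
\begin{equation}\label{eq:sep}
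2^{j-1}\le C_0\Bigl(\frac ts\Bigr)^{a}\Bigl(1+\frac{d^m}{t}\Bigr)^{b}.
\end{equation}
This forces $s\le t/2$ or $d^m\ge t$. In both cases $t-s+d^m\ge\frac12(t+d^m)$. Using \eqref{eq:od}, then this inequality, and then \eqref{eq:sep} raised to the power $\theta$, we get
\begin{align*}
\|1_ELe^{-(t-s)L}f_k(s)\|_2
&\lesssim\frac{(t-s)^{M-1}}{(t-s+d^m)^M}\,\|f_k(s)\|_2\\
&\lesssim\frac1t\Bigl(1-\frac st\Bigr)^{M-1}\Bigl(1+\frac{d^m}{t}\Bigr)^{-M}\|f_k(s)\|_2\\
&\lesssim\frac{2^{-\theta j}}{t}\Bigl(1-\frac st\Bigr)^{M-1}\Bigl(\frac ts\Bigr)^{a\theta}\|f_k(s)\|_2 .
\end{align*}
The final bound is trivial if $E$ or $F$ is empty. Insert it in \eqref{eq:kernel}, substitute $s=ut$, and apply Minkowski's inequality in $L^2(dt)$. Since $t\mapsto\|f_k(ut)\|_2$ has norm $u^{-1/2}\|f_k\|$, the result is
$$
\|1_{G_{k+j}}\ML f_k\|\lesssim2^{-\theta j}\,\|f_k\|\int_0^1(1-u)^{M-1}u^{-a\theta-\frac12}\,du .
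$$
The integral is finite because $M>0$ and $a\theta<\frac12$. This proves \eqref{eq:claim}.
\end{proof}

We now describe the weights to be used. Let $1<r<\infty$ and let $w\in L^r(\R^n)$ be nonnegative and not zero. Its Hardy--Littlewood maximal function $w^*(x)=\sup_{B\ni x}\av{w}_B$ satisfies $\|w^*\|_r\lesssim\|w\|_r$ \cite[Chapter~I]{stein}. Define
$$
W(t,y)=\sup_{\rho\ge t^{1/m}}\av{w}_{B(y,\rho)} .
$$
This function is positive, finite and lower semicontinuous, and
\begin{equation}\label{eq:sandwich}
\av{w}_{B}\le W(t,y)\le\inf_{B}w^*\qquad\text{for }B=B(y,t^{1/m}).
\end{equation}

\begin{corollary}\label{cor:W}
Let $\beta,\gamma\in\R$ satisfy
\begin{equation}\label{eq:gamma}
\beta+\frac nm\max(-\gamma,0)<1\qquad\text{and}\qquad\frac{n|\gamma|}{2m}<M .
\end{equation}
Then, for all $f\in L^2(\R_+\times\R^n)$ and with a constant independent of $w$,
$$
\iint|\ML f|^2\,W^\gamma\,t^\beta dy\,dt\lesssim\iint|f|^2\,W^\gamma\,t^\beta dy\,dt .
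$$
\end{corollary}

\begin{proof}
For any two points $(s,z)$ and $(t,y)$, put $\Lambda=s^{-1/m}(\max(s,t)^{1/m}+|y-z|)$. If $\rho\ge s^{1/m}$, then $B(z,\rho)\subset B(y,\Lambda\rho)$ and $\Lambda\rho\ge t^{1/m}$. Hence $W(s,z)\le\Lambda^nW(t,y)$. For $s<t$, this inequality and the one with the two points exchanged read
$$
\frac{W(s,z)}{W(t,y)}\le\Bigl(\frac ts\Bigr)^{\frac nm}D^n,\qquad
\frac{W(t,y)}{W(s,z)}\le D^n,\qquad\text{where }D=1+\frac{|y-z|}{t^{1/m}} .
$$
Since $D\le2(1+|y-z|^m/t)^{1/m}$, the weight $\omega=(t^\beta W^\gamma)^{1/2}$ satisfies \eqref{eq:growth} with $2a=\beta+\frac nm\max(-\gamma,0)$, $b=\frac{n|\gamma|}{2m}$ and $C_0=2^{n|\gamma|/2}$. Theorem~\ref{thm:weight} applies.
\end{proof}

\section{Results}\label{sec:results}

The next statement contains \cite[Theorem~3.1]{amp}. Indeed, its hypotheses follow from \eqref{eq:amp}, because $|\frac12-\frac1p|<\frac1{\min(p,2)}$.

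\begin{theorem}\label{thm:main}
Let $m\ge1$ be an integer, $\beta<1$ and $\frac{2n}{n+m(1-\beta)}<p<\infty$. Assume that \eqref{eq:od} holds for some $M>\frac nm\bigl|\frac12-\frac1p\bigr|$. Then
$$
\|\A(\ML f)\|_p\lesssim\|\A f\|_p\qquad\text{for all }f\in L^2(\R_+\times\R^n).
$$
In particular, $\ML$ has a bounded extension to $T^{p,2,m}(t^\beta dtdy)$.
\end{theorem}

\begin{proof}
The hypotheses say exactly that \eqref{eq:gamma} holds with $1-\frac2p$ in place of $\gamma$. The inequalities are strict, so we can fix $r>1$ such that
$$
\gamma=r\Bigl(1-\frac2p\Bigr)
$$
satisfies \eqref{eq:gamma} and $\gamma<1$. Write $g=\ML f$ and $B=B(y,t^{1/m})$. By Tonelli's theorem, for measurable $\varphi$ and $h:\R^n\to[0,\infty]$,
\begin{equation}\label{eq:tonelli}
\int_{\R^n}(\A\varphi)^2h\,dx=|B(0,1)|\iint|\varphi(t,y)|^2\,\av{h}_B\,t^\beta dy\,dt ,
\end{equation}
with the convention $0\cdot\infty=0$. If $p=2$, then $\gamma=0$, and the result is Corollary~\ref{cor:W} together with \eqref{eq:tonelli} for $h=1$.

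Let $p>2$, so that $0<\gamma<1$ and $r/\gamma$ is the exponent conjugate to $p/2$. Take any $w\ge0$ with $\|w\|_r=1$. By Jensen's inequality and \eqref{eq:sandwich},
$$
\av{w^\gamma}_B\le W(t,y)^\gamma\le\av{(w^*)^\gamma}_B .
$$
Hence \eqref{eq:tonelli}, Corollary~\ref{cor:W} and H\"older's inequality give
$$
\int(\A g)^2w^\gamma\lesssim\int(\A f)^2(w^*)^\gamma\le\|\A f\|_p^2\,\|w^*\|_r^\gamma\lesssim\|\A f\|_p^2 .
$$
The supremum of the left side over all such $w$ is $\|\A g\|_p^2$.

Let $p<2$, so that $\gamma<0$. We may assume $\|\A f\|_p=1$. Take $w=(\A f)^{p/r}$, so that $\|w\|_r=1$. Jensen's inequality and \eqref{eq:sandwich} now give the reversed chain
$$
\av{(w^*)^\gamma}_B\le W(t,y)^\gamma\le\av{w^\gamma}_B ,
$$
where $0^\gamma=\infty$. Hence, by \eqref{eq:tonelli} and Corollary~\ref{cor:W},
$$
\int(\A g)^2(w^*)^\gamma\lesssim\int(\A f)^2w^\gamma=\int(\A f)^p=1 .
$$
Since $0<w^*<\infty$ almost everywhere and $-\gamma p/(2-p)=r$, H\"older's inequality yields
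$$
\int(\A g)^p\le\Bigl(\int(\A g)^2(w^*)^\gamma\Bigr)^{\frac p2}\Bigl(\int(w^*)^r\Bigr)^{1-\frac p2}\lesssim1 .
$$
This completes the proof.
\end{proof}

The same weights give the endpoint result \cite[Theorem~3.2]{amp}. As in that paper, $T^{\infty,2,m}(t^\beta dtdy)$ denotes the completion of $C_c(\R_+\times\R^n)$ for the Carleson norm
$$
\|g\|_{T^\infty}^2=\sup_{x\in\R^n,\,R>0}R^{-n}\int_0^{R^m}\!\!\int_{B(x,R)}|g(t,y)|^2\,t^\beta dy\,dt .
$$

\begin{theorem}\label{thm:infty}
Let $m\ge1$ be an integer and $\beta<1$. Assume that \eqref{eq:od} holds for some $M>\frac n{2m}$. Then $\|\ML f\|_{T^\infty}\lesssim\|f\|_{T^\infty}$ for all $f\in L^2(\R_+\times\R^n)$, and $\ML$ has a bounded extension to $T^{\infty,2,m}(t^\beta dtdy)$.
\end{theorem}

\begin{proof}
Fix $\gamma>1$ with $\frac{n\gamma}{2m}<M$. Given $x$ and $R$, take $w=1_{B(x,R)}$ and put $Q_j=(0,(2^jR)^m)\times B(x,2^jR)$. We have $W\le1$ everywhere, and $W\ge2^{-n}$ on $Q_0$ (take $\rho=2R$). If $j\ge1$ and $(t,y)\notin Q_j$, a ball $B(y,\rho)$ with $\rho\ge t^{1/m}$ can meet $B(x,R)$ only if $\rho\ge2^{j-1}R$. So $W\le2^{-(j-1)n}$ outside $Q_j$. Corollary~\ref{cor:W} therefore gives
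$$
\iint_{Q_0}|\ML f|^2\,t^\beta dy\,dt\lesssim\sum_{j\ge1}2^{-jn\gamma}\iint_{Q_j}|f|^2\,t^\beta dy\,dt\lesssim R^n\|f\|_{T^\infty}^2 .
$$

It remains to see that $\ML f$ belongs to the completion when $f\in C_c(\R_+\times\R^n)$. In that case $\ML f$ vanishes for $t$ below some $\delta>0$, and it lies in $L^2(t^\beta dtdy)$ by Corollary~\ref{cor:W} with $\gamma=0$. It is thus a limit in $L^2(t^\beta dtdy)$ of $C_c$ functions vanishing for $t<\delta/2$. On functions vanishing for $t<\delta/2$, the $L^2(t^\beta dtdy)$ norm controls the Carleson norm.
\end{proof}

\begin{remark}
The operator enters the proofs only through its $L^2$ boundedness, the inequality \eqref{eq:kernel} and the decay of its kernel. The norm inequalities therefore hold for every bounded operator on $L^2(\R_+\times\R^n)$ that satisfies \eqref{eq:kernel} with a kernel $K(t,s)$ in place of $Le^{-(t-s)L}$, provided $(t-s)K(t,s)$ obeys \eqref{eq:od} at the scale $t-s$.
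\end{remark}

\begin{remark}
It is left open in \cite{amp} whether the exponent $p_0=\frac{2n}{n+m(1-\beta)}$ is optimal. It cannot be lowered without further assumptions on $L$ (compare the optimality statement in \cite{ahlr} for the operators considered there). Take $L=I$, for which \eqref{eq:od} holds for every $M$. For small $\varepsilon>0$, let $S=B(0,\varepsilon^{1/m})$ and
$$
f(s,y)=|S|^{-1/2}\,s^{-1}\,1_{(\varepsilon,1)}(s)\,1_S(y).
$$
Then $\A f(x)\lesssim\max(\varepsilon^{1/m},|x|)^{-n/p_0}\,1_{B(0,2)}(x)$. So $\|\A f\|_p\lesssim1$ for $p<p_0$, and $\|\A f\|_{p_0}\lesssim(\log\frac1\varepsilon)^{1/p_0}$. On the other hand, $\ML f\ge e^{-2}|S|^{-1/2}\log\frac1\varepsilon$ on $(1,2)\times S$, whence $\A(\ML f)\gtrsim\log\frac1\varepsilon$ on $B(0,\frac12)$. Boundedness thus fails for $p<p_0$, and also for $p=p_0$ when $p_0>1$.
\end{remark}

\end{document}
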